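\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\pin}{\mathrm{in}}
\newcommand{\pout}{\mathrm{out}}

\title{Geodesic Fréchet Distance Inside a Simple Polygon\\ in Subquadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the exact geodesic Fréchet distance between two polygonal curves of complexity at most $N$ inside a simple polygon of complexity $k$ in
$O(k+N^2(\log\log N)^{7/2}/\log^{3/2}N)$ expected time. The best previous bound, due to Cook and Wenk, is $O(k+N^2\log(kN)\log N)$. The decision problem is solved deterministically in $O(k+N^2(\log\log N/\log N)^{3/2})$ time. When $k$ is polylogarithmic in $N$, the optimization time drops to $O(N^2(\log\log N)^4/\log^2N)$, which matches the best Euclidean bound up to $\log\log N$ factors.

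The algorithm rests on a data structure that classifies line segments by the order in which they cross a set of geodesic disks, without constructing the disks. A randomized recursion then solves the optimization problem for the price of $O((\log\log N)^2)$ decisions. No general position is assumed.
\end{abstract}

\section{Introduction}

The Fréchet distance compares two curves while respecting the order of their points. It is the shortest leash with which a person and a dog can traverse the two curves without ever moving backward. When both are confined to a simple polygon $P$, the leash has to bend around the corners of $P$, and its length is a geodesic distance.

For Euclidean leashes, Alt and Godau \cite{AG} gave an $O(N^2\log N)$ time algorithm. Bringmann \cite{Bri} showed that no $O(N^{2-\delta})$ bound with fixed $\delta>0$ is possible under the Strong Exponential Time Hypothesis, so later work on exact algorithms has removed logarithmic factors by table lookup. This began with the discrete distance \cite{AAKS} and continued with the continuous distance \cite{BBMM,CH}. Recently Chan and Hair \cite{ChanHair} reached $O(N^2(\log\log N)^{O(1)}/\log^2N)$ expected time.

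For geodesic leashes, Cook and Wenk \cite{CW} solved the decision problem in $O(k+N^2\log k)$ time and the optimization problem in $O(k+N^2\log(kN)\log N)$ expected time. Faster algorithms are known for approximation, for instance when the curves bound the polygon \cite{HKOS} or when a factor near $3$ is acceptable \cite{HO}. We know of no improvement for the exact problem. Bringmann's lower bound applies here too, because $P$ may be a large triangle.

This paper gives the first exact geodesic algorithm that runs in $O(k)+o(N^2)$ time. Put
\[
\lambda=\min\bigl\{\sqrt{\log N\log\log N},\ \log k+\log\log N\bigr\}.
\]
The decision problem takes $O(k+\lambda N^2\log\log N/\log^2N)$ time (Theorem~\ref{thm:dec}). The optimization problem takes $O(k+\lambda N^2(\log\log N)^3/\log^2N)$ expected time (Theorem~\ref{thm:opt}). For every $k$, this improves the term of \cite{CW} that is quadratic in $N$ by a factor of at least $(\log N)^{7/2-o(1)}$. For large $k$ it remains about $\sqrt{\log N}$ above the Euclidean bound, and we do not close that gap.

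The Euclidean algorithms use the constant algebraic complexity of a circle in two places. It lets them label an edge by point location, and it keeps their lookup tables small. A geodesic circle can have $\Theta(k)$ arcs, so both steps need a replacement. Our main insight is that $O(1)$ marked points per pair of disks, together with a few binary searches, determine how a segment crosses all the disks. The resulting bound on the number of labels also bounds the size of the tables.

The two levels of blocks, the labels of $O(\log\log N)$ bits, and the use of sign patterns in Lemma~\ref{lem:count} follow Chan and Hair \cite{ChanHair}, who build on \cite{AAKS,BBMM,CH}. So does the idea of spending a few decisions to make most blocks inactive. They then preprocess the inactive blocks using crossing paths. We use a recursion instead, which combines random pivots as in \cite{CW} with shrinking subproblems in the spirit of \cite{Chan}. Nested searches on implicit geodesic objects were used earlier for Voronoi diagrams by Oh and Ahn \cite{OA}.

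\section{Preliminaries}

Let $P$ be a closed simple polygon with $k$ vertices. As in \cite{CW}, the curves $A$ and $B$ lie in its interior and may intersect arbitrarily. Write $\pi(x,y)$ for the shortest path in $P$ from $x$ to $y$ and $d(x,y)$ for its length. Then
\[
\delta_F(A,B)=\inf_{f,g}\ \max_{t\in[0,1]}d\bigl(A(f(t)),B(g(t))\bigr),
\]
where $f$ and $g$ are continuous nondecreasing surjections of $[0,1]$. As in \cite{ChanHair}, we use a real RAM with table lookup on integers of logarithmic length. Semialgebraic functions of constant complexity are evaluated and compared in constant time.

A set is \emph{convex} if it contains the geodesic between any two of its points. A \emph{chord} is a segment that has its ends on $\partial P$ and otherwise lies in the interior of $P$. It cuts $P$ into two closed convex \emph{sides}. A point is \emph{strictly} on a side if it is not on the chord. The \emph{left} side of a chord from $u$ to $v$ contains the clockwise boundary path from $u$ to $v$. We use four standard facts. The first three hold because $(P,d)$ is a polygonal CAT(0) space \cite[Part II]{BH}, and the fourth is planarity.

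\begin{itemize}
\item[(G1)] Geodesics are unique, depend continuously on their ends, bend only at vertices of $P$, and can be prolonged until they reach $\partial P$.
\item[(G2)] The distance between two points that traverse geodesics at constant speeds is a convex function of time. The distance to a closed convex set is convex along geodesics.
\item[(G3)] If $\pi(z,x)$ and $\pi(z,y)$ leave $z$ at an angle of at least $90^\circ$ inside $P$, then $d(x,\cdot)$ strictly increases along $\pi(z,y)$.
\item[(G4)] Two paths in $P$ intersect if their four ends alternate on $\partial P$.
\end{itemize}

For a given $\eps$, the \emph{disk} of a point $p$ is the convex set $D_p=\{x:d(p,x)\le\eps\}$. A directed segment \emph{passes} the pair $(p,q)$ if it has a point of $D_p$ that is at or before one of its points in $D_q$.

The problem is trivial if a curve is a single point. Otherwise, after subdividing edges, let $A$ and $B$ have vertices $a_0,\dots,a_N$ and $b_0,\dots,b_N$, with consecutive vertices distinct. Cell $(i,j)$ of the free space diagram lies in \emph{column} $a_{i-1}a_i$ and \emph{row} $b_{j-1}b_j$. For $r<j$, the vertical \emph{move} from $(i,r)$ to $(i,j)$ is \emph{valid} if the edge $a_{i-1}a_i$ has points in $D_{b_r},\dots,D_{b_{j-1}}$ in this weak order. Choosing these points greedily shows that the move is valid exactly when the edge passes $(b_t,b_{t'})$ for all $r\le t\le t'<j$. The \emph{reach} of $r$ in column $i$ is the largest $j\ge r$ to which the move is valid, where $j=r$ is always allowed. Horizontal moves are symmetric.

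Let $H(1,1)$ and $V(1,1)$ be true. For the other cells, $V(i,j)$ is true if a valid vertical move leads to $(i,j)$ from a cell where $H$ is true, and $H(i,j)$ is true if a valid horizontal move leads to it from a cell where $V$ is true. Call $r$ an \emph{entry} of column $i$ if $H(i,r)$ is true, and an entry of row $j$ if $V(r,j)$ is true. Shortening a move preserves validity. Hence, for $j>1$, $V(i,j)$ is true exactly when the last entry $r<j$ of column $i$ exists and has reach at least $j$. The same holds for rows. All these conditions are closed and monotone in $\eps$. The least $\eps\ge0$ at which a condition holds is its \emph{threshold}.

\begin{lemma}\label{lem:moves}
$\delta_F(A,B)\le\eps$ if and only if $d(a_0,b_0)\le\eps$, $d(a_N,b_N)\le\eps$, and at least one of $H(N,N)$ and $V(N,N)$ is true.
\end{lemma}

\begin{proof}
The distance is at most $\eps$ exactly when a monotone path in the free space joins the two extreme corners of the diagram \cite{AG,CW}. Follow such a path from cell to cell, counting a passage through a grid vertex as two steps. Its maximal straight runs of cells are valid moves of alternating directions. Conversely, alternating valid moves give a monotone sequence of free points in which consecutive points share a cell. The free space in a cell is convex by (G2), so these points can be joined.
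\end{proof}

\subsection{Geodesic Primitives}\label{sec:prim}

Call a procedure with $O(1)$ real arguments \emph{tame} if it takes $\log^{O(1)}k$ time and, along each fixed sequence of branches, every number that it tests or returns is a semialgebraic function of constant complexity of the arguments.

After $O(k)$ preprocessing, ray shooting takes $O(\log k)$ time \cite{HS}. In the same time one obtains $d(x,y)$ and a balanced tree that represents $\pi(x,y)$ \cite{GH,Her}, and thus the point at any given distance along this path. These procedures are tame. They branch on elementary tests between the arguments and stored points, and a path length is a stored constant plus the lengths of the end segments. Points on $\partial P$ or on a geodesic are specified by arc length.

A composition of $O(1)$ tame procedures is tame. A tame procedure can also be run at $t^+$ or $t^-$, infinitesimally above or below $t$, because each test has a constant outcome just to either side of $t$. The next lemma is Megiddo's parametric search \cite{Meg}.

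\begin{lemma}\label{lem:tame}
If a tame procedure decides a predicate that is monotone in one argument, then a tame procedure finds the value at which the predicate switches. If a tame procedure evaluates a function that is convex in one argument, then tame procedures find its minimum and the ends of its sublevel sets.
\end{lemma}

\begin{proof}
Simulate the procedure on an open interval whose closure contains the switch. Each test changes its outcome at $O(1)$ values. Run the procedure at those values, and shrink the interval so that the outcome is constant on it. When the simulation ends, the predicate is constant on the interval, so the switch is the appropriate end. The running time is squared, and the algebraic complexity stays constant. For a convex function $f$, first apply this to the monotone predicate $f(t^+)\ge f(t)$, and then search on each side of the minimum.
\end{proof}

We nest Lemma~\ref{lem:tame} only to constant depth. For example, the intersection of a disk with a geodesic and the threshold at which a segment passes a pair both have tame procedures.

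\section{Geodesic Disk Properties}\label{sec:disks}

Let $p\ne q$ be points in the interior of $P$, called \emph{sites}. Throughout this section $\eps$ is \emph{generic}: it is positive and is not the distance from a site to a vertex of $P$, an edge of $P$, or a chord $\chi$ under consideration.

Let $W_{pq}=\{x:d(x,p)<d(x,q)\}$. By the triangle inequality,
\begin{equation}\label{eq:star}
x\in W_{pq}\ \Rightarrow\ \pi(p,x)\subseteq W_{pq},\qquad
x\notin W_{pq}\ \Rightarrow\ \pi(q,x)\cap W_{pq}=\emptyset .
\end{equation}
Prolong $\pi(p,q)$ beyond $p$ to a point $u_p\in\partial P$ and beyond $q$ to a point $u_q\in\partial P$. Let $\gamma_p(x)$ be the point of $\pi(p,x)$ at distance $\min\{\eps,d(p,x)\}$ from $p$. It is the point of $D_p$ nearest to $x$, and it is continuous in $x$.

Let $U=D_p\cup D_q\cup\pi(p,q)$. For $u\in\partial P$, define the \emph{first contact} $\xi(u)$ as follows. Move $v$ clockwise from $u$ until $\pi(u,v)$ first meets $U$, and let $\xi(u)$ be the first point of $U$ on that geodesic. In particular, $\xi(u)=u$ if $u\in U$. An \emph{arc} is a connected subset of $\partial P$.

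\begin{lemma}\label{lem:arcs}
Each of the following sets is an arc that contains $u_p$ but not $u_q$, and its ends are computed by a tame procedure:
\begin{itemize}
\item[(a)] $\partial P\cap W_{pq}$;
\item[(b)] $\{u\in\partial P:\gamma_p(u)\in W_{pq}\}$, provided that $d(p,q)\le2\eps$;
\item[(c)] $\{u\in\partial P:\xi(u)\in W_{pq}\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $X\cap W_{pq}$ and $X\setminus W_{pq}$ are path-connected for some set $X$. Suppose that every $u\in\partial P$ has a point $x(u)$ such that $\pi(u,x(u))$ meets $X$ exactly in $x(u)$, and that two of these paths intersect only if they end at the same point. Then $\{u:x(u)\in W_{pq}\}$ is an arc. Otherwise four boundary points would alternate in membership. Joining two of them through $X\cap W_{pq}$ and the other two through $X\setminus W_{pq}$ would give disjoint paths, contrary to (G4).

For (a), take $X=P$ and $x(u)=u$, and use \eqref{eq:star}.

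For (b), take $X=D_p$ and $x=\gamma_p$. Two paths through a common point $y$ both end at $\gamma_p(y)$. By \eqref{eq:star}, only the connectivity of $D_p\setminus W_{pq}$ needs proof. Let $z$ be in this set and let $y\in\pi(q,z)$. If $y\in D_p$, then $\gamma_p(y)=y\notin W_{pq}$. Otherwise,
\[
d(q,\gamma_p(y))\le d(q,y)+d(y,\gamma_p(y))\le d(q,y)+d(y,z)=d(q,z)\le\eps=d(p,\gamma_p(y)).
\]
Thus $\gamma_p$ maps $\pi(q,z)$ to a path in $D_p\setminus W_{pq}$ from $\gamma_p(q)$ to $z$. The claims about $u_p$ and $u_q$ in (a) and (b) follow by measuring along $\pi(u_p,u_q)$.

For (c), take $X=U$ and $x=\xi$. Connectivity follows from \eqref{eq:star}. Suppose that the paths from $u_1$ and $u_2$ share a point $y$. If $y\in U$, both end at $y$, so assume $y\notin U$. Let $\sigma_i=\pi(u_i,v_i)$ be the geodesic that defines $x_i=\xi(u_i)$, and let $J_i$ be the closed clockwise arc from $u_i$ to $v_i$.

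We first show that $J_1$ and $J_2$ intersect. If they do not, then $u_1,v_1,u_2,v_2$ occur in this cyclic order. The path from $u_1$ through $y$ to $u_2$ avoids $U$. By (G4) it meets the path that goes from $v_1$ to $x_1$, within $U$ to $x_2$, and on to $v_2$. By symmetry, let a meeting point $t$ lie on $\pi(x_1,v_1)$. Then $t$ lies on $\pi(u_2,y)$, so $x_1\in\pi(y,t)\subseteq\pi(u_2,y)$. This is impossible because $x_1\in U$.

One of the arcs therefore contains the end of the other, say $v_2\in J_1$. We claim that $x_2\in\sigma_1$. This is clear if $v_2\in\{u_1,v_1\}$. Otherwise, prolong $\pi(u_1,x_2)$ to $v'\in\partial P$. If $v'\in J_1$, then $v'=v_1$ by the choice of $v_1$. If $v'\notin J_1$, then by (G4), $\sigma_1$ meets $\pi(v_2,x_2)\cup\pi(x_2,v')$ in some point $t$, and $x_2$ lies on $\pi(y,t)$ or on $\pi(u_1,t)$. Both are parts of $\sigma_1$, which proves the claim. Since $x_1$ is the first point of $U$ on $\sigma_1$, it lies on $\pi(y,x_2)\subseteq\sigma_2$. Hence $x_1=x_2$, and (c) is an arc.

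Next suppose that $x=\xi(u_p)\notin W_{pq}$. Then $x\ne u_p$, and $x$ lies in $\pi(p,q)\setminus\{p\}$ or in $D_q$. In the first case $\pi(u_p,x)$ contains $p$. In the second, (G2) applied to $\pi(u_p,q)$ and $\pi(u_p,x)$ shows that $\pi(u_p,x)$ meets $D_p$ before $x$. Both contradict the definition of $x$. The same argument shows that $\xi(u_q)$ is strictly closer to $q$ than to $p$.

It remains to compute the ends. Membership in each arc is monotone along both boundary paths from $u_p$ to $u_q$, so Lemma~\ref{lem:tame} applies once $\xi$ is known to be tame. Whether $\pi(u,v)$ meets $U$, and where it first does, is found by convex searches for the three parts of $U$. For $u\notin U$, choose $v_0\in\partial P$ with $p\in\pi(u,v_0)$. The test is monotone as $v$ moves from $u$ to $v_0$. Indeed, if $\pi(u,v_1)$ meets $U$ at $y$ and $v$ lies between $v_1$ and $v_0$, then $\pi(u,v)$ meets the path that goes from $v_1$ to $y$, within $U$ to $p$, and on to $v_0$. By (G1) it then contains a point of $U$. So Lemma~\ref{lem:tame} gives $\xi(u)$.
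\end{proof}

\begin{lemma}\label{lem:meet}
Let $p$ and $q$ lie strictly to the right of a chord $\chi$ from $u$ to $v$. If $\chi$ meets $D_p$ but not $D_q$, then $\xi(u')\in W_{pq}$ for all $u'$ slightly clockwise of $u$.
\end{lemma}

\begin{proof}
By genericity, $\chi$ comes closer than $\eps$ to $p$. Hence $\pi(u',v')$ meets $D_p$ when $u'$ and $v'$ are strictly left boundary points near $u$ and $v$. So $\xi(u')$ lies on a geodesic $\sigma$ whose ends are strictly left of $\chi$. This geodesic misses $D_q$, which is strictly right of $\chi$.

It also misses $\pi(p,q)$. A common point would lie on $\chi$. If it were interior to $\chi$, both geodesics would contain all of $\chi$ by (G1). So both would pass through the same end of $\chi$, and both sides of $\chi$ would have an angle of at least $180^\circ$ there. This is impossible in a simple polygon. Therefore $\xi(u')\in D_p\setminus D_q\subseteq W_{pq}$.
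\end{proof}

Lemmas~\ref{lem:arcs}(c) and~\ref{lem:meet} have mirror versions, which use counterclockwise first contacts and sites on the left.

Let $d(p,z)=\eps$. The \emph{tangent chord} $T_p(z)$ contains $z$ and is perpendicular to the last edge of $\pi(p,z)$. It exists because, by genericity and (G3), $z$ is not a vertex of $P$ and the perpendicular does not run along an edge of $P$ at $z$. If $z\in\partial P$, then $z$ is one of its ends. By (G3), $T_p(z)\cap D_p=\{z\}$, so $D_p\setminus\{z\}$ lies strictly on one side, the \emph{inner} side. Every $y\ne z$ with $\gamma_p(y)=z$ lies strictly on the \emph{outer} side, since $\pi(p,y)$ crosses the chord at $z$.

If $d(p,q)\le 2\eps$, the \emph{tips} of $(p,q)$ are the points $\gamma_p(u)$ at distance exactly $\eps$ from $p$, where $u$ is an end of arc (b). There are at most two. They lie in $D_q$, because $W_{pq}$ is relatively open. The \emph{marks} of $(p,q)$ are the following $O(1)$ points, all of which have tame procedures:
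\begin{itemize}
\item $p$, $q$, and the midpoint $\mu$ of $\pi(p,q)$;
\item the ends of the arcs in Lemma~\ref{lem:arcs} and of the mirror version of (c);
\item the tips, the ends of their tangent chords, and the crossing point of these chords, if any;
\item the ends of $T_{pq}=T_p(\gamma_p(q))$, if $d(p,q)>\eps$.
\end{itemize}
The \emph{position} of a chord from $u$ to $v$ relative to a set of marks has two parts. One is the weak order of $u$, $v$ and the boundary marks along $\partial P$, starting from a fixed origin. The other says for each mark whether it is strictly left of, on, or strictly right of the chord.

\begin{lemma}\label{lem:entry}
Let a chord $\chi$ start at $u\notin D_p$ and first meet $D_p$ at $x$. The position of $\chi$ relative to the marks of $(p,q)$ determines whether $x\in D_q$.
\end{lemma}

\begin{proof}
Assume $d(p,q)\le2\eps$, since otherwise the disks are disjoint. On the set $\{y:d(p,y)\ge\eps\}$, let $\varphi(y)$ be the truth value of $\gamma_p(y)\in D_q$. On this set the condition is equivalent to $\gamma_p(y)\notin W_{pq}$. We must determine $\varphi(x)$.

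The function $\varphi$ is locally constant at $y$ unless $\gamma_p(y)$ is a tip. To see this, note that at a discontinuity $z=\gamma_p(y)$ lies outside $W_{pq}$ and is a limit of points $z_n\in W_{pq}$ with $d(p,z_n)=\eps$. Prolong $\pi(p,z_n)$ to $u_n\in\partial P$. The points $u_n$ belong to arc (b). Any accumulation point of them is mapped to $z$ by $\gamma_p$, so it is an end of that arc.

Let $R$ be the intersection of the inner sides of the tangent chords at the tips, with $R=P$ if there are no tips. It is convex and contains $D_p$. The only points of $R$ that $\gamma_p$ maps to tips are the tips themselves. Let $y$ be the first point of $\chi$ in $R$. If $y$ is a tip, then $x=y\in D_q$. Conversely, if $x$ is a tip, then $\chi$ crosses its tangent chord there, because $\chi$ goes on to come closer than $\eps$ to $p$. In that case $y=x$. So if $y$ is not a tip, then $\varphi$ is constant from $y$ to $x$.

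If $u\in R$, then $y=u$, and arc (b) determines $\varphi(y)$. Otherwise $y$ is the point at which $\chi$ crosses some $T_p(z)\cap R$ from the outer side. If $y\ne z$, the segment from $y$ to $z$ lies in $R$ and meets $D_p$ only in $z$. So $\varphi$ is constant on it apart from $z$, and $\varphi(y)$ depends only on the half of $T_p(z)$ that contains $y$. The point $z$ and the ends of $T_p(z)$ and of $T_p(z)\cap R$ are marks. Hence the position of $\chi$ determines which case occurs and which half is crossed.
\end{proof}

\begin{lemma}\label{lem:order}
Let a chord $\chi$ from $u$ to $v$ meet $D_p$ and $D_q$ in disjoint intervals. The position of $\chi$ relative to the marks of $(p,q)$ and $(q,p)$ determines which interval comes first.
\end{lemma}

\begin{proof}
Suppose that some point of $\chi\cap D_q$ is strictly on the outer side of $T_{pq}$. Then $\chi$ crosses $T_{pq}$ once, and the interval of $q$ comes first exactly when $u$ is strictly on the outer side.

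This situation arises if $d(p,q)>2\eps$, because by (G3) the point $q$ is then at distance $d(p,q)-\eps>\eps$ from $T_{pq}$. So let $d(p,q)\le2\eps$. Then $\mu$ lies in both disks and is not on $\chi$. If $q$ is not strictly on the side of $\chi$ that contains $\mu$, then $\pi(\mu,q)$ meets $\chi$ in a point $y\in D_q\setminus D_p$. Since $\gamma_p(y)=\gamma_p(q)\ne y$, the situation above arises again. The corresponding case for $p$ is symmetric.

It remains to treat sites that are strictly on the same side $P'$ of $\chi$. We show that $u\in W_{qp}$ if the interval of $q$ comes first. By symmetry, the arcs (a) then determine the order. Let $x'\in\chi\cap D_q$ precede $x\in\chi\cap D_p$, and suppose $u\notin W_{qp}$. By Lemma~\ref{lem:arcs}(a) applied to $P'$, the set $\partial P'\cap W_{qp}$ is an arc of $\partial P'$. It contains $x'$ but neither $u$ nor $x$, so it lies inside the segment $ux$. Prolong $\pi(p,q)$ beyond $q$ to $z\in\partial P'$. Then $z\in W_{qp}$, so $z$ is interior to $ux$. For some $t\in\{u,x\}$, the segment $zt$ makes an angle of at least $90^\circ$ with $\pi(z,p)$. Now (G3) gives $d(t,q)<d(t,p)$, a contradiction.
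\end{proof}

\section{Labeling Segments}

We now classify segments with respect to many disks at once. For a directed segment $e$ and a site $p$, write $e\cap D_p=[\pin_p,\pout_p]$. The \emph{pattern} of $e$ with respect to a set of sites records which of these intervals are nonempty. For the nonempty ones, it also records the truth values of $\pin_p\le\pin_q$, $\pout_p\le\pout_q$ and $\pin_p\le\pout_q$. In particular, it determines which pairs $e$ passes.

\begin{theorem}\label{thm:label}
Let $S$ be a set of $s\ge2$ sites. After $s^{O(1)}\log^{O(1)}k$ preprocessing time, any directed segment $e$ in the interior of $P$ can be given an integer label between $1$ and $s^{O(1)}$ such that equal labels imply equal patterns. Here $\eps$ must be generic for $S$ and the chord containing $e$. A query takes $\log^{O(1)}(ks)$ time, apart from work that totals $s^{O(1)}\log^{O(1)}k$ over all queries. All exponents are absolute constants.
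\end{theorem}

\begin{proof}
Compute the $O(s^2)$ marks of all ordered pairs. For every interior mark, also mark the ends of a chord through it. Given $e$, shoot two rays to extend it to a chord $\chi$ from $u$ to $v$. We build the label in three stages.

\emph{The position of $\chi$.} Two binary searches place $u$ and $v$ among the boundary marks. The directions spanned by pairs of marks divide all directions into $O(s^4)$ single directions and open ranges. Within each class, the weak order of the marks by signed distance from a line is fixed, and we store it. Further binary searches therefore tell which marks are left of, on, or right of the \emph{line} through $\chi$.

These results form the first label, and they determine the position of $\chi$. This is clear for boundary marks. Consider an interior mark and its chord $K$. If the ends of $K$ alternate with $u$ and $v$, then $K$ crosses $\chi$, and the side of the line gives the side of $\chi$. Otherwise the ends of $K$ show that $K=\chi$ or show on which side of $\chi$ it lies.

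\emph{The pattern of $\chi$.} By the arcs (a), the first label determines the order of the sites by distance from $u$. The sites whose disks contain $u$ form a prefix of this order. The same holds for $v$.

Now let $S'$ be the set of sites strictly right of $\chi$, and let $X\subseteq S'$ consist of those whose disks meet $\chi$. Say that $p$ \emph{beats} $q$ if the points slightly clockwise of $u$ belong to arc (c) of $(p,q)$. The first label determines this relation, and two sites cannot beat each other. By Lemma~\ref{lem:meet}, every site of $X$ beats every site of $S'\setminus X$. Thus a site of $X$ beats at least $|S'\setminus X|$ sites of $S'$, and any other site of $S'$ beats fewer. So $X$ is a prefix of $S'$ when $S'$ is sorted by decreasing number of wins. The mirror argument handles the sites strictly left of $\chi$.

We compute and store these four orders when a first label appears for the first time. Each query finds the four prefix lengths by binary search, using tame procedures, and appends them to form the second label.

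The second label determines which disks meet $\chi$ and which contain $u$ or $v$. By Lemma~\ref{lem:entry}, applied to $\chi$ and to its reversal, it also determines whether each end of each interval $\chi\cap D_p$ lies in each disk $D_q$. These facts tell whether two intervals intersect, and they settle all comparisons for intervals that do. Lemma~\ref{lem:order} settles the comparisons for disjoint intervals. So the second label determines the pattern of $\chi$.

\emph{The pattern of $e$.} When a second label first appears, sort the sites by the starts of their intervals on $\chi$, and separately by the ends. Both orders are valid for all chords with that label. Each query locates the two ends of $e$ in both lists by binary search and appends the results, including equalities. The intervals on $e$ arise by clipping those on $\chi$, so this determines the pattern of $e$.

The final label consists of $O(1)$ integers of size $s^{O(1)}$. Each of the $s^{O(1)}$ first appearances costs $s^{O(1)}\log^{O(1)}k$ time.
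\end{proof}

\section{Geodesic Fréchet Algorithm}

If $k>N^4$, compute the $O(N^3)$ thresholds at which an edge of one curve passes a pair of vertices of the other. A binary search among them and the two endpoint distances, using Lemma~\ref{lem:moves} directly, finds $\delta_F(A,B)$ in $O(k+N^3\log^{O(1)}k)=O(k)$ time. From now on we assume that $k\le N^4$ and that $N$ is sufficiently large.

Let $G=\Theta(\log^CN)$ be a power of two, where the constant $C$ will be fixed later. By further subdivision, assume $N=MG$. Divide the indices $1,\dots,N$ into $M$ \emph{blocks} of length $G$, which divides the diagram into $M^2$ \emph{boxes}. The \emph{outputs} of a box are the last entries inside it of each of its $G$ columns and $G$ rows. Each output is a number in $\{0,\dots,G\}$, with $0$ meaning that there is no entry. Below, $c\ge1$ denotes a sufficiently large absolute constant that \emph{does not depend on $C$}.

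Every number computed for a given $\eps$ will be a semialgebraic function of $\eps$ of constant complexity. We can therefore work at $\eps^+$ or $\eps^-$, as in Section~\ref{sec:prim}. Only finitely many values are not generic, so $\eps^+$ and $\eps^-$ are generic. Since our conditions are closed and monotone, they have the same truth values at $\eps^+$ as at $\eps$. Working ``at $\eps$'' will always mean working at $\eps^+$.

\subsection{Computing One Box's Outputs}

\begin{lemma}\label{lem:reach}
In $O(N^2\log^cN/G)$ time, every edge of either curve can be labeled with respect to every block of vertices of the other. Afterwards any reach can be computed in $O(\log^cN)$ time.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:label} to the distinct vertices of each block. The preprocessing and first appearances cost $NG^{O(1)}\log^{O(1)}N=O(N^2/G)$ in total. Store with each label the pattern of its first segment.

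For an edge and a range of vertices, the \emph{summary} says whether the corresponding move is valid. If it is, the summary also gives the largest value of $\pin$ and the smallest value of $\pout$. Summaries of adjacent ranges combine in constant time: the union is valid exactly when both parts are valid and the largest $\pin$ of the first is at most the smallest $\pout$ of the second. For a range inside a block, the pattern determines validity and the two extreme vertices. We tabulate these with the label and obtain the two values by tame procedures.

For each edge, build a balanced tree of summaries over the $M$ blocks. Any range consists of at most two partial blocks and $O(\log N)$ tree nodes. A binary search on the length of the range gives the reach.
\end{proof}

We divide each box into \emph{tiles} of $w$ columns and $g$ rows, where $w\le g$ are powers of two. The next lemma determines how wide a tile can be.

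\begin{lemma}\label{lem:count}
Fix $g\ge2$ edges of $B$ and a generic $\eps$. For a sequence of $w\le g$ vertices of $A$, form the table that says which of these edges pass which ordered pairs of the sequence. The number of distinct tables is at most $\min\{g^{O(w^2)},(kg)^{O(w)}\}$.
\end{lemma}

\begin{proof}
Each pair of vertices defines the set of those fixed edges that pass it. Suppose these sets shatter $2^y$ edges. Number those edges by $y$-bit strings. For each bit, choose a pair that is passed, among these edges, by exactly the ones with that bit equal to one. The $2^y$ edges then have distinct patterns with respect to at most $2y$ sites. Theorem~\ref{thm:label} gives $2^y\le(2y)^{O(1)}$, so $y=O(1)$. (This is Assouad's duality argument \cite{Ass}.) Sauer's lemma \cite{Sau} says that a family of subsets of a $g$-element set that shatters no set of size above a constant $y_0$ has $O(g^{y_0})$ members. Each of the $w^2$ pairs thus has $g^{O(1)}$ possibilities, which proves the first bound.

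For the second, note that $d(p,x)\le\eps$ holds exactly when either $p$ sees $x$ and $|px|\le\eps$, or there are vertices $z,z'$ of $P$ such that $p$ sees $z$, $z'$ sees $x$, and $|pz|+d(z,z')+|z'x|\le\eps$. Hence ``a fixed edge passes $(p,q)$'' is a first-order formula with $O(1)$ real variables and $k^{O(1)}$ atoms of constant degree. Quantifier elimination in a fixed number of variables turns it into a Boolean function of the signs of $k^{O(1)}$ polynomials of constant degree \cite{BPR}. The table is then determined by the signs of $n=gw^2k^{O(1)}$ such polynomials in the $2w$ coordinates of the sequence. These realize at most $(O(n))^{2w}$ sign vectors \cite{BPR}.
\end{proof}

Choose
\[
g=\Theta(\log N/\log\log N),\qquad w=\Theta(\log N/\lambda),
\]
with small enough constant factors. Then every quantity $G^{O(g)}$ below is at most $N^{1/10}$, and so is the bound of Lemma~\ref{lem:count}.

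\begin{lemma}\label{lem:box}
Suppose that Lemma~\ref{lem:reach} has been applied, and that we know the last entry before a given box of each of its rows and columns. The outputs of the box can be computed in $O(G\log^cN+G^2/(wg))$ time, apart from work that totals $O(N^{3/2})$ over all boxes.
\end{lemma}

\begin{proof}
The box containing cell $(1,1)$ is evaluated cell by cell with Lemma~\ref{lem:reach}. For any other box, process the tiles in lexicographic order. The \emph{state} of a column consists of its last entry so far inside the box and the reach of its last entry overall, truncated to the box. The state of a row is defined in the same way. Lemma~\ref{lem:reach} gives the initial states. A state and a label take $O(\log G)$ bits, so we pack them into words for groups of $w$ columns and groups of $g$ rows.

The \emph{column description} of a tile lists, for each of its columns, the reach in the current state and the reaches of the $g$ row indices of the tile. All values are truncated to the tile and measured relative to it. The \emph{row description} is symmetric. The two descriptions determine $H$ and $V$ throughout the tile. We process a tile with five lookups in tables that are filled on demand.
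\begin{enumerate}
\item The index of its group of rows, with the packed labels and states of its columns, gives an identifier of the column description.
\item The index of its group of columns, with the packed labels and states of its rows, gives an identifier of the row description.
\item The two identifiers give the packed last entries inside the tile.
\item The key of lookup 1 and these last entries give the new column states.
\item The key of lookup 2 and these last entries give the new row states.
\end{enumerate}
Equal descriptions receive equal identifiers. To ensure this, we consult a search tree of all descriptions whenever a new key appears in lookup 1 or 2.

Lookups 1, 2, 4 and 5 have at most $NG^{O(g)}\le N^{1.1}$ keys each. For lookup 3, fix a group of $g$ rows. Its tiles have at most $G^{O(w)}\le N^{0.1}$ column descriptions. A row description is determined by $g$ truncated reaches from the states and one table of Lemma~\ref{lem:count}, so there are at most $N^{0.2}$ of them. Hence at most $N^{1.3}$ keys occur in lookup 3.

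All keys have $O(\log N)$ bits. Store each table as a trie of constant depth and degree $\Theta(N^{0.1})$. A known key then costs $O(1)$ time, and a new key costs $O(N^{0.1})+G^{O(1)}\log N$ time. The new keys cost $O(N^{3/2})$ in total.
\end{proof}

\subsection{Geodesic Fréchet Decision Problem}

A \emph{sweep} at $\eps$ applies Lemma~\ref{lem:reach} and then visits the boxes in lexicographic order, maintaining the last entry of every row and column. If the outputs of a box are already known, it copies them. Otherwise it applies Lemma~\ref{lem:box}. A sweep that has to compute the outputs of $\nu$ boxes takes time
\begin{equation}\label{eq:sweep}
O\Bigl(\frac{N^2\log^cN}{G}+\frac{\nu G^2}{wg}\Bigr).
\end{equation}

\begin{theorem}\label{thm:dec}
For any $\eps\ge0$, whether $\delta_F(A,B)\le\eps$ can be decided deterministically in $O(k+\lambda N^2\log\log N/\log^2N)$ time. In particular, $O(k+N^2(\log\log N/\log N)^{3/2})$ time suffices for every $k$.
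\end{theorem}

\begin{proof}
Preprocess $P$ and perform one sweep with $\nu=M^2$ and $C\ge c+2$. This takes $O(k+N^2/(wg))$ time. The outputs of the last box reveal $H(N,N)$ and $V(N,N)$, so Lemma~\ref{lem:moves} applies.
\end{proof}

\subsection{Geodesic Fréchet Optimization Problem}

An \emph{event} of a box is a statement that one of its outputs is at least a given number in $\{1,\dots,G\}$. A box has $2G^2$ events. Write $\theta(x)$ for the threshold of an event $x$. Both $H(N,N)$ and $V(N,N)$ are events, so it suffices to compute thresholds of events.

The \emph{cone} of $x$ consists of the boxes that are neither above nor to the right of the box of $x$. Only these boxes affect $x$. To find $\theta(x)$, we maintain an open interval $(\alpha,\beta)$ that contains it, together with the outputs of the cone at $\alpha$ and at $\beta^-$. An event is \emph{active} if its threshold is in $(\alpha,\beta)$, and a box is active if it has an active event. The stored outputs identify the active events, so one of them can be drawn at random in $O(N^2/G)$ time.

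To \emph{cut} at $\tau\in(\alpha,\beta)$, sweep the cone at $\tau$ and at $\tau^-$, computing outputs only for the active boxes. This either shows that $\theta(x)=\tau$ or replaces $\alpha$ or $\beta$ by $\tau$.

\begin{lemma}\label{lem:halve}
Consider a finite multiset of values. Repeatedly cut at a uniformly random one of those values that still lie in $(\alpha,\beta)$. For $Z\ge2$, after $O(\log Z)$ expected cuts either $\theta(x)$ has been found or at most a $1/Z$ fraction of the values remains.
\end{lemma}

\begin{proof}
Let $n$ values remain, of which $n_-$ are below, $n_0$ equal to, and $n_+$ above $\theta(x)$. Count all values as removed once $\theta(x)$ is found. A cut removes at least $n_0+(n_-^2+n_+^2)/(2n)\ge n/4$ values in expectation. By Markov's inequality, more than $t$ cuts are needed with probability at most $Z(3/4)^t$.
\end{proof}

When few boxes are active, we can afford $O(\log N)$ cuts.

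\begin{lemma}\label{lem:finish}
If the cone of $x$ has $\nu$ active boxes, then $\theta(x)$ can be found in $O((N^2/G+\nu G^2)\log^cN)$ expected time.
\end{lemma}

\begin{proof}
Call a cell a \emph{source} if it lies in one of these $\nu$ boxes or is a last entry recorded in the outputs of another box of the cone. There are $O(N^2/G+\nu G^2)$ sources. For $\eps\in(\alpha,\beta)$, the outputs of the cone are determined by the reaches of the sources, by induction over the boxes. Hence $\theta(x)$ is the threshold of one of the $O(N^3)$ moves that begin at a source.

Compute the reaches of all sources at $\alpha$ and at $\beta^-$ by Lemma~\ref{lem:reach}. Their differences list, as ranges, the moves whose thresholds lie in $(\alpha,\beta)$. Draw one such move uniformly, compute its threshold, cut there, and repeat. By Lemma~\ref{lem:halve}, this finds $\theta(x)$ in $O(\log N)$ expected rounds.

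It remains to compute the threshold of a single move, which is the largest threshold of its pairs. Give each vertex in its range the largest threshold of a pair containing that vertex as its \emph{score}. One score can be computed in $N\log^{O(1)}N$ time. In the same time we can list all vertices with score above a given $\tau$. These are the vertices in pairs that the edge does not pass at $\tau$, and prefix maxima of $\pin$ and suffix minima of $\pout$ identify them. (If an interval is empty, all vertices qualify.) Start with $\tau=0$ and repeatedly replace $\tau$ by the score of a random listed vertex. Each round halves the list in expectation, so the maximum is reached in $O(\log N)$ expected rounds.
\end{proof}

The remaining task is to make most boxes inactive with few cuts. The threshold of a random active event is a good place to cut, but computing it is another instance of our problem. We therefore draw events from one antidiagonal strip at a time. Once the earlier strips are almost inactive, the new instance is essentially confined to a small square.

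Let $\kappa=\Theta(\log G)=\Theta(\log\log N)$ be an integer that bounds the expected number of cuts in Lemma~\ref{lem:halve} for $Z=2G^3$. Put
\[
m_i=2^{i+2}\kappa,\qquad n_0=M,\qquad n_{i+1}=\lceil n_i/m_i\rceil .
\]
Let $h$ be the least integer with $2^{h(h+1)/2}\ge\log^{c+2}N$, so that $h=O(\sqrt{\log\log N})$. Fix $C=2c+6$.

\medskip
\noindent\textbf{Recursive Optimization Algorithm.} A call receives a level $i\le h$, an active event $x$, and its own copy of $(\alpha,\beta)$ and of the stored outputs. It returns $\theta(x)$.
\begin{enumerate}
\item If $i=h$, go to step 4.
\item Let $Q$ be the square of $n_i\times n_i$ boxes, clipped to the diagram, whose upper right box contains $x$. Divide $Q$ into at most $2m_i$ \emph{strips}, each made of at most $n_{i+1}$ consecutive antidiagonals of boxes.
\item Visit the strips from lower left to upper right. While the current strip has more than $M^2/G$ active events, draw one such event $y$ uniformly, compute $\theta(y)$ by a call at level $i+1$, and cut at $\theta(y)$. Return at once if a cut finds $\theta(x)$.
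\item Find $\theta(x)$ by Lemma~\ref{lem:finish}.
\end{enumerate}

\begin{theorem}\label{thm:opt}
Let $A$ and $B$ be polygonal curves of complexity at most $N$ inside a simple polygon of complexity $k$. Their exact geodesic Fréchet distance can be computed by a Las Vegas algorithm in
\[
O\Bigl(k+\frac{\lambda N^2(\log\log N)^3}{\log^2N}\Bigr)
\]
expected time and $O(k+N^2/\log^2N)$ space. The time is $O(k+N^2(\log\log N)^{7/2}/\log^{3/2}N)$ for every $k$, and it is $O(N^2(\log\log N)^4/\log^2N)$ if $k\le\log^{O(1)}N$.
\end{theorem}

\begin{proof}
Let $\alpha=0$, and let $\beta$ be the perimeter of $P$, which exceeds every geodesic distance. Perform full sweeps at $\alpha$ and $\beta^-$. Each of the events $H(N,N)$ and $V(N,N)$ either has threshold $0$ or is active. In the latter case a call at level $0$ finds its threshold. By Lemma~\ref{lem:moves}, $\delta_F(A,B)$ is the maximum of $d(a_0,b_0)$, $d(a_N,b_N)$ and the smaller of the two thresholds. The random choices affect only the running time.

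\emph{Active boxes.} We claim that in a call at level $i$, all active boxes in the cone of $x$ lie in the $n_i\times n_i$ square $Q$, with at most $\sum_{j<i}2m_jM^2/G$ exceptions. This is clear for $i=0$. Consider an event $y$ drawn in step 3 and an active box in its cone. If the box is outside $Q$, it is one of the old exceptions. If it is in an earlier strip, it is one of at most $2m_iM^2/G$ boxes, because cuts never make a box active. Otherwise it is in the strip of $y$, and both of its coordinates differ from those of the box of $y$ by less than $n_{i+1}$. This proves the claim.

Since $\sum_{j<h}2m_j\le\log N$, every cut at level $i$ involves at most $n_i^2+M^2\log N/G$ active boxes. Step 4 involves at most $M^2\log N/G$ active boxes if $i<h$, and at most $n_h^2$ more if $i=h$.

\emph{Number of calls.} A strip has at most $2G^2M^2$ events, so by Lemma~\ref{lem:halve} it causes at most $\kappa$ calls in expectation. If $K_i$ is the expected number of calls at level $i$, then $K_{i+1}\le2m_i\kappa K_i=2^{i+3}\kappa^2K_i$. Therefore
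\[
\sum_{i\le h}K_i\le2\cdot2^{h(h-1)/2}(8\kappa^2)^h\le\log^{c+3}N,
\]
because $(8\kappa^2)^h=(\log N)^{o(1)}$. The product $m_0\cdots m_{h-1}$ is polylogarithmic, so $n_i\le2M/(m_0\cdots m_{i-1})$ for $i\le h$. It follows that
\begin{equation}\label{eq:area}
K_i\,n_i^2G^2\le4N^2\prod_{j<i}\frac{2\kappa}{m_j}=4N^2\,2^{-i(i+1)/2}.
\end{equation}

\emph{Running time.} Each cut in step 3 corresponds to one call at the next level. By \eqref{eq:sweep} and \eqref{eq:area}, the expected time that these cuts spend on boxes inside their squares is
\[
O\Bigl(\sum_{i<h}2^{i+3}\kappa^2K_i\,\frac{n_i^2G^2}{wg}\Bigr)
=O\Bigl(\frac{\kappa^2N^2}{wg}\sum_{i\ge0}2^{\,i-i(i+1)/2}\Bigr)
=O\Bigl(\frac{\kappa^2N^2}{wg}\Bigr).
\]
By Lemma~\ref{lem:finish} and \eqref{eq:area}, the squares at level $h$ cost $O(K_hn_h^2G^2\log^cN)=O(N^2/\log^2N)$. All other work, including copying, sampling and the exceptional boxes, takes $O(N^2\log^{c+1}N/G)$ expected time per call. Over all calls this is $O(N^2\log^{2c+4}N/G)=O(N^2/\log^2N)$. Adding the $O(k)$ preprocessing and substituting for $\kappa$, $w$ and $g$ gives the stated time.

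\emph{Space.} The polygon structures use $O(k)$ space. A sweep uses $O(N^2/G)$ space, as does each of the at most $h+1$ pending calls. Step 4 uses $O(n_h^2G^2+N^2\log N/G)=O(N^2/\log^2N)$ space.
\end{proof}

\section{Conclusion}

The way a segment crosses $s$ geodesic disks of equal radius can be identified in polylogarithmic time, after preprocessing that is polynomial in $s$ and only polylogarithmic in $k$. This makes table lookup available inside a simple polygon. Together with a recursion that costs as much as $O((\log\log N)^2)$ decisions, it yields the exact geodesic Fréchet distance in $O(k+N^2(\log\log N)^{7/2}/\log^{3/2}N)$ expected time.

The natural goal is $O(k+N^2(\log\log N)^{O(1)}/\log^2N)$ for all $k$, which would mean that the polygon costs essentially nothing beyond reading it. We have proved this only when $\log k\le(\log\log N)^{O(1)}$. The loss for larger $k$ comes entirely from Lemma~\ref{lem:count}, whose bound $g^{O(w^2)}$ limits the width of a tile to about $\sqrt{\log N}$. The labeling and the recursion do not depend on this width. Whether the remaining factor can be removed is open, as is a deterministic optimization algorithm with the bound of Theorem~\ref{thm:opt}.

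\begin{thebibliography}{99}

\bibitem{AAKS} P.~K. Agarwal, R.~Ben Avraham, H.~Kaplan, and M.~Sharir. Computing the discrete Fréchet distance in subquadratic time. \emph{SIAM J. Comput.}, 43(2):429--449, 2014.

\bibitem{AG} H.~Alt and M.~Godau. Computing the Fréchet distance between two polygonal curves. \emph{Int. J. Comput. Geom. Appl.}, 5:75--91, 1995.

\bibitem{Ass} P.~Assouad. Densité et dimension. \emph{Ann. Inst. Fourier}, 33(3):233--282, 1983.

\bibitem{BPR} S.~Basu, R.~Pollack, and M.-F. Roy. \emph{Algorithms in Real Algebraic Geometry}. Springer, second edition, 2006.

\bibitem{BH} M.~R. Bridson and A.~Haefliger. \emph{Metric Spaces of Non-Positive Curvature}. Springer, 1999.

\bibitem{Bri} K.~Bringmann. Why walking the dog takes time: Fréchet distance has no strongly subquadratic algorithms unless SETH fails. \emph{FOCS}, pages 661--670, 2014.

\bibitem{BBMM} K.~Buchin, M.~Buchin, W.~Meulemans, and W.~Mulzer. Four Soviets walk the dog: Improved bounds for computing the Fréchet distance. \emph{Discrete Comput. Geom.}, 58(1):180--216, 2017.

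\bibitem{Chan} T.~M. Chan. Geometric applications of a randomized optimization technique. \emph{Discrete Comput. Geom.}, 22(4):547--567, 1999.

\bibitem{ChanHair} T.~M. Chan and I.~M. Hair. Shaving two logs for discrete and continuous Fréchet distance. arXiv:2610.16360, 2026.

\bibitem{CH} S.-W. Cheng and H.~Huang. Fréchet distance in subquadratic time. \emph{SODA}, 2025. arXiv:2407.05231.

\bibitem{CW} A.~F. Cook IV and C.~Wenk. Geodesic Fréchet distance inside a simple polygon. \emph{STACS}, pages 193--204, 2008. arXiv:0802.2846.

\bibitem{GH} L.~J. Guibas and J.~Hershberger. Optimal shortest path queries in a simple polygon. \emph{J. Comput. Syst. Sci.}, 39(2):126--152, 1989.

\bibitem{Her} J.~Hershberger. A new data structure for shortest path queries in a simple polygon. \emph{Inf. Process. Lett.}, 38(5):231--235, 1991.

\bibitem{HS} J.~Hershberger and S.~Suri. A pedestrian approach to ray shooting: Shoot a ray, take a walk. \emph{J. Algorithms}, 18(3):403--431, 1995.

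\bibitem{HKOS} T.~van der Horst, M.~van Kreveld, T.~Ophelders, and B.~Speckmann. The geodesic Fréchet distance between two curves bounding a simple polygon. \emph{ESA}, 2025. arXiv:2501.03834.

\bibitem{HO} T.~van der Horst and T.~Ophelders. A strongly-subquadratic $(3+\eps)$-approximation for the Fréchet distance for paths in metric spaces. arXiv:2607.08893, 2026.

\bibitem{Meg} N.~Megiddo. Applying parallel computation algorithms in the design of serial algorithms. \emph{J. ACM}, 30(4):852--865, 1983.

\bibitem{OA} E.~Oh and H.-K. Ahn. Voronoi diagrams for a moderate-sized point-set in a simple polygon. arXiv:1801.02292, 2018.

\bibitem{Sau} N.~Sauer. On the density of families of sets. \emph{J. Combin. Theory Ser. A}, 13(1):145--147, 1972.

\end{thebibliography}
\end{document}
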